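\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Fp}{\mathbb F_p}
\title{A short proof of the strong cylinder conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Sziklai, and Deng, Li and Zhang, recently proved that, for prime $p$,
a set of $p^2$ points of $\Fp^3$ whose plane sections all have size
divisible by $p$ consists of $p$ parallel lines. We give a short,
self-contained proof based on two differential equations for the
R\'edei product.
\end{abstract}

\section{Statement and plan of the proof}

\begin{theorem}[Strong cylinder conjecture]\label{thm:main}
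Suppose that $p$ is prime, that $S\subseteq\Fp^3$ has size $p^2$, and
that $p$ divides $|S\cap H|$ for every affine plane $H$. Then $S$
consists of $p$ distinct parallel lines.
\end{theorem}

We fix such a set $S$, and say that it is a \emph{cylinder} if the
conclusion holds. The \emph{weight} of a plane $H$ is the integer
$c(H)=|S\cap H|/p-1$. Planes of weight zero are \emph{light} and
planes of positive weight are \emph{heavy}. A \emph{secant} is a line
joining two points of $S$.

Ball \cite{Ball} conjectured the theorem, and the primes $p\le7$ were
settled in \cite{DDMS,KM}. Two general proofs appeared in November
2026. Deng, Li and Zhang \cite{DLZ} study the dual configuration of
empty planes, using Hilbert functions and interpolation of moments.
The shorter proof, by Sziklai \cite{Sz}, is the one we simplify.

For $P\in S$ and a nonzero vector $v$ such that $P+\Fp v$ is a secant,
put
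\begin{equation}\label{eq:mean}
 I_P(v)=\{t\in\Fp^\times:P+tv\in S\},\qquad
 \mu_P(v)=\frac1{|I_P(v)|}\sum_{t\in I_P(v)}\frac1t\ \in\Fp.
\end{equation}
The division is legitimate since $1\le|I_P(v)|\le p-1$. Sziklai's
\emph{harmonic identity} says that if $S$ is not a cylinder, then
$\mu_P$ is the restriction of a linear form. He then reaches a
contradiction by taking the trace of an operator on a light plane.
We adopt this plan from him, with his terminology and his trace
argument.

The new part is the proof of the harmonic identity. In
\cite[Sections~3--6]{Sz} it takes up most of the paper, and requires
a structure theorem for forms with multiple zeros, invariant theory,
the Klein quadric, a symmetric tensor of order $2p-1$ and duality in a
truncated polynomial algebra. We use none of these. In
Section~\ref{sec:operators} a degree count shows that two operators
of order $p+1$ kill the R\'edei product of $S$. In
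Section~\ref{sec:harmonic} the resulting equations provide an
antiderivative, in one variable, that vanishes on $\Fp$; its partial
fractions give the identity. Section~\ref{sec:geometry} contains the
counting we need, and Section~\ref{sec:trace} finishes the proof.
No result is assumed from the papers cited.

\paragraph{Coordinate conventions.}
Lines and planes are affine, and all polynomials have coefficients in
$\Fp$. The hypotheses on $S$ and the definition \eqref{eq:mean} are
independent of the affine coordinates, which we change freely.

\section{Elementary geometry of heavy planes}\label{sec:geometry}

The first lemma is \cite[Lemma~2.2]{Sz}. The second rests on the known
fact that $S$ is a cylinder once it contains a line; see
\cite[Theorem~2]{DDMS}. The third lets us omit the separate treatment
of lines with $p-1$ points in \cite{Sz}.

\begin{lemma}[Sums of weights]\label{lem:weights}
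Let $\ell$ be a line through a point $P\in S$. The planes through $P$
have nonnegative weights, and
\[
 \sum_{H\ni P}c(H)=p-1,\qquad
 \sum_{H\supset\ell}c(H)=|S\cap\ell|-1.
\]
Thus $\ell$ is a secant if and only if it lies in a heavy plane.
\end{lemma}
\begin{proof}
A plane through $P$ meets $S$, so it contains at least $p$ of its
points. The sizes of the $p^2+p+1$ sections through $P$ add up to
$(p^2+p+1)+(p^2-1)(p+1)=p^3+2p^2$. Those of the $p+1$ sections through
$\ell$ add up to $p^2+p|S\cap\ell|$. Divide by $p$ and subtract the
number of planes.
\end{proof}

\begin{lemma}[Three heavy planes]\label{lem:three}
If $S$ is not a cylinder, then every $P\in S$ is the only common point
of some three heavy planes. In particular, $p\ge5$.
\end{lemma}
\begin{proof}
If this fails at $P$, the heavy planes through $P$ all contain a line
$\ell\ni P$. Lemma~\ref{lem:weights} gives $|S\cap\ell|=p$. Now take a
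parallel class of planes transverse to $\ell$. Each of its $p$ members
meets $S$, and $|S|=p^2$, so all are light. Therefore, for any
$Q\in S$, every heavy plane through $Q$ contains the line through $Q$
parallel to $\ell$. This line lies in $S$ by Lemma~\ref{lem:weights},
and $S$ is a cylinder, contrary to assumption. Finally, three heavy
planes through a point force $p-1\ge3$.
\end{proof}

\begin{lemma}[Choice of a light plane]\label{lem:light}
If $S$ is not a cylinder, some light plane contains a line $\ell$ with
$3\le|S\cap\ell|\le p-2$.
\end{lemma}
\begin{proof}
Three planes as in Lemma~\ref{lem:three} meet in pairs in lines
$\ell_1,\ell_2,\ell_3$ through $P$. Put $m_i=|S\cap\ell_i|$. Each line
lies in two heavy planes, so $m_i\ge3$. No plane contains all three
lines, so Lemma~\ref{lem:weights} and $p\ge5$ give
\[
 \sum_{i=1}^3(m_i-1)\le2(p-1)<3(p-2).
\]
Hence $m_i\le p-2$ for some $i$. At most $m_i-1$ of the $p+1$ planes
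through this $\ell_i$ are heavy, and the others are light.
\end{proof}

\section{The R\'edei product and two differential equations}
\label{sec:operators}

From now on $p$ is odd. The \emph{R\'edei product} of $S$ is
\[
 R=\prod_{Q\in S}L_Q,\qquad L_Q=X_0+Q_1X_1+Q_2X_2+Q_3X_3.
\]
Write $\partial_i=\partial/\partial X_i$. Let $D_i$ be differentiation
with respect to $X_i^p$, that is, the Hasse derivative of order $p$.
It treats the other variables as constants, and
\[
 D_iX_i^{r+ps}=sX_i^{r+p(s-1)}\qquad(0\le r<p,\ s\ge0).
\]
Set
\[
 \delta=\sum_iX_i^p\partial_i,\qquad
 \Omega=\partial_1D_2-\partial_2D_1.
\]
The derivation $\delta$ is the first Steenrod power, and is also used
in \cite[Section~3]{DLZ}. It satisfies $\delta L=L^p$ for every linear
form $L$, so its expression is unchanged by a linear change of
variables. The operator $\Omega$ is Cayley's classical operator, with
the $X_i^p$ as the second set of variables. The following lemma plays
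the part of the degree bound in \cite[Theorem~3.2]{Sz}.

\begin{lemma}\label{lem:vanishing}
Let $n\ge1$, and let $F\in\Fp[X_0,\ldots,X_n]$ be homogeneous of
degree $d<p^2-1$, where $d\equiv-1\pmod p$. If $\delta F=0$, then
$F=0$.
\end{lemma}
\begin{proof}
We use induction on $n$. Suppose that $F\ne0$, and let $L$ be any
nonzero linear form. Change variables so that $L=X_n$, and write
$F=X_n^eG$ with $X_n\nmid G$. From
\[
 0=\delta F=X_n^e\bigl(\delta G+eX_n^{p-1}G\bigr)
\]
we see that $\delta$ kills the nonzero form $G_0=G|_{X_n=0}$, which
has degree $d-e$.

If $n=1$, then $G_0$ is a multiple of $X_0^{d-e}$. Thus $p\mid d-e$,
and so $e\ge p-1$. This holds for $p+1$ pairwise non-proportional
forms $L$, whence $d\ge p^2-1$. If $n\ge2$, the induction hypothesis
applied to $G_0$ excludes $e=0$. Every $L$ then divides $F$, whence
$d\ge p^2+p+1$. Both bounds contradict $d<p^2-1$.
\end{proof}

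\begin{proposition}\label{prop:equations}
The R\'edei product satisfies $\partial_0^2\partial_1^{p-1}R=0$ and
$\Omega R=0$.
\end{proposition}
\begin{proof}
At a point $X\in\Fp^4$, the polynomial $\sum_{Q\in S}L_Q^{p-1}$ counts,
modulo $p$, the points $Q\in S$ with $L_Q(X)\ne0$. Their number is a
multiple of $p$ by hypothesis. The polynomial has degree less than
$p$, so it is zero, and
\[
 \delta R=R\sum_{Q\in S}L_Q^{p-1}=0.
\]
Each $\partial_i$ commutes with $\delta$ and with every $D_j$. Since
$D_j(X_j^pF)=X_j^pD_jF+F$, we also have
$D_j\delta=\delta D_j+\partial_j$. Consequently
\[
 \Omega\delta-\delta\Omega=\partial_1\partial_2-\partial_2\partial_1=0.
\]
Both $\partial_0^2\partial_1^{p-1}R$ and $\Omega R$ are therefore
killed by $\delta$. They are homogeneous of degree $p^2-p-1$, so they
vanish by Lemma~\ref{lem:vanishing}.
\end{proof}

\section{An antiderivative and the harmonic identity}
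\label{sec:harmonic}

For a binary form, the first equation below says that an
antiderivative exists. The second allows us to choose it to vanish
on $\Fp$ while keeping its degree small.

\begin{lemma}\label{lem:antiderivative}
Let $1\le c\le p-1$, and let $B(X_1,X_2)$ be a form of degree
$(c+1)p-2$ with $\partial_1^{p-1}B=0$ and $\Omega B=0$. Put
$b(x)=B(x,1)$. There is a polynomial $Z(x)$ that vanishes at every
point of $\Fp$ and satisfies
\[
 Z'=b,\qquad \deg Z\le\max(\deg b+1,\,cp).
\]
\end{lemma}
\begin{proof}
Since $\partial_1^{p-1}B=0$, no exponent of $X_1$ in $B$ is congruent
to $-1$ modulo $p$. We can therefore write
\[
 B=\sum_{r=1}^{p-1}\sum_{s=0}^{c}
     r\,z_{r,s}\,X_1^{r-1+ps}X_2^{p-1-r+p(c-s)},
 \qquad
 Z_0(x)=\sum_{r=1}^{p-1}\sum_{s=0}^{c}z_{r,s}\,x^{r+ps},
\]
with $Z_0'=b$ and $\deg Z_0\le\deg b+1$. For $1\le r\le p-2$ and
$0\le s<c$, the coefficient of $X_1^{r-1+ps}X_2^{p-2-r+p(c-s-1)}$ in
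$\Omega B$ is
\[
 r(r+1)(c-s)z_{r+1,s}-r(p-1-r)(s+1)z_{r,s+1}.
\]
It is zero, and division by $r(r+1)$ gives
\begin{equation}\label{eq:recurrence}
 (c-s)z_{r+1,s}+(s+1)z_{r,s+1}=0.
\end{equation}

Put $\sigma_e=\sum_{r+s=e}z_{r,s}$, so that
$Z_0(a)=\sum_{e=1}^{p-1+c}\sigma_ea^e$ for $a\in\Fp$. If $c<e<p$, add
the equations \eqref{eq:recurrence} with $r=e-s-1$ and
$s=0,\ldots,c-1$. Each $z_{e-s,s}$, $0\le s\le c$, receives the
coefficient $(c-s)+s=c$. Hence $\sigma_e=0$. If $e\ge p$, then
$a^e=a^{e-p+1}$ on $\Fp$, and $e-p+1\le c$. It follows that $Z_0$
agrees on $\Fp$ with a polynomial $W$ of degree at most $c$. Take
$Z(x)=Z_0(x)-W(x^p)$.
\end{proof}

\begin{proposition}[Linearity on a heavy plane]\label{prop:plane}
If $H$ is a heavy plane through $P\in S$, then $\mu_P$ agrees with a
linear form on the nonzero vectors of $H-P$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:weights}, $\mu_P$ is defined on all these vectors,
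and $c=c(H)$ lies between $1$ and $p-1$. Choose coordinates in which
$P=0$ and $H$ is the plane $Q_3=0$. The set
$U=(S\cap H)\setminus\{0\}$ has $(c+1)p-1$ points. The leading
coefficient of $R$ as a polynomial in $X_3$ is a nonzero constant
times
\[
 R_H=X_0\prod_{Q\in U}(X_0+Q_1X_1+Q_2X_2).
\]
The operators of Proposition~\ref{prop:equations} do not involve
$X_3$, so they kill $R_H$. Hence the coefficient $B(X_1,X_2)$ of
$X_0^2$ in $R_H$ satisfies the hypotheses of
Lemma~\ref{lem:antiderivative}. In the notation of that lemma,
\[
 b(x)=f(x)\sum_{Q\in U}\frac1{Q_1x+Q_2},
 \qquad\text{where}\quad f(x)=\prod_{Q\in U}(Q_1x+Q_2).
\]

A line through $0$ contains at most $p-1$ points of $U$. Thus at most
$p-1$ factors of $f$ are constant, and every root of $f$ has
multiplicity at most $p-1$. In particular $\deg f\ge cp$. As
$\deg b\le\deg f$, the antiderivative $Z$ has degree at most
$\deg f+1$. Let $a$ be a root of $f$, of multiplicity $k$. Then
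$a\in\Fp$, so $Z(a)=0$, and $(x-a)^{k-1}$ divides $b=Z'$. Because
$k<p$, this implies $(x-a)^k\mid Z$. Therefore
\[
 Z=(\alpha+\beta x)f\qquad\text{for some }\alpha,\beta\in\Fp.
\]
Put $\varphi(Q)=\alpha Q_1-\beta Q_2$. Differentiating and dividing by
$f$, we obtain
\[
 \sum_{Q\in U}\frac1{Q_1x+Q_2}
 =\beta+\sum_{Q\in U}\frac{(\alpha+\beta x)Q_1}{Q_1x+Q_2}
 =\beta(1+|U|)+\sum_{Q\in U}\frac{\varphi(Q)}{Q_1x+Q_2}.
\]
Here $1+|U|=0$ in $\Fp$. Choose a spanning vector $v$ for each line of
$H$ through $0$, and group the points $Q=tv$ by these lines:
\[
 \sum_v\frac1{v_1x+v_2}\sum_{t\in I_P(v)}
       \Bigl(\frac1t-\varphi(v)\Bigr)=0.
\]
The functions $1/(v_1x+v_2)$ are linearly independent, since one is a
nonzero constant and the others have distinct poles. Every inner sum
is therefore zero, which says that $\mu_P(v)=\varphi(v)$.
\end{proof}

The next statement is \cite[Proposition~6.1]{Sz}, up to normalization.
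We glue along three coordinate planes, as is done for $p$th powers in
\cite[Lemma~5.4]{Sz}.

\begin{proposition}[Harmonic identity]\label{prop:harmonic}
If $S$ is not a cylinder, then for every $P\in S$ there is a linear
form $\varphi_P$ on $\Fp^3$ that agrees with $\mu_P$ wherever the
latter is defined.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:three}, we may assume that $P=0$ and that the three
coordinate planes are heavy. Let $\varphi_P$ agree with $\mu_P$ on the
three basis vectors. By Proposition~\ref{prop:plane}, the two agree on
the coordinate planes. Any other heavy plane through $0$ meets these
planes in at least two distinct lines, so they agree on it as well.
Every secant through $0$ lies in a heavy plane.
\end{proof}

\section{A trace on a light plane gives the contradiction}
\label{sec:trace}

The argument of this section is Sziklai's \cite[Section~7]{Sz}, applied
to the plane of Lemma~\ref{lem:light}.

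\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $S$ is not a cylinder, so that $p\ge5$. Take a light plane
$H$ and a line $\ell\subset H$ as in Lemma~\ref{lem:light}, and put
$T=S\cap H$. Write $\widehat Q=(1,Q)\in\Fp^4$, and let $E$ be the
three-dimensional space spanned by the $\widehat Q$ with $Q\in H$.
Define linear forms $\lambda_Q$ on $E$, for $Q\in T$, and an
endomorphism $M$ of $E$ by
\[
 \lambda_Q(y_0,y)=y_0-\varphi_Q(y-y_0Q),\qquad
 Mw=\sum_{Q\in T}\lambda_Q(w)\,\widehat Q.
\]
Since $\lambda_Q(\widehat Q)=1$, the trace of $M$ is $|T|=0$ in $\Fp$.

Fix $P\in T$, and consider a secant in $H$ through $P$. Let
$Q_j=P+t_jv$, $1\le j\le m$, be its points in $S$, including $P$.
By Proposition~\ref{prop:harmonic},
\[
 \lambda_{Q_j}(\widehat P)=1+t_ja_j,\qquad
 a_j=\varphi_{Q_j}(v)=\frac1{m-1}\sum_{i\ne j}\frac1{t_i-t_j}.
\]
Pairing the terms indexed by $(i,j)$ and $(j,i)$ gives
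$\sum_jt_ja_j=-m/2$ and $\sum_jt_j^2a_j=-\sum_jt_j$. Hence
\[
 \sum_{j=1}^m\lambda_{Q_j}(\widehat P)\,\widehat Q_j
 =\sum_{j=1}^m(1+t_ja_j)\bigl(\widehat P+t_j(0,v)\bigr)
 =\frac m2\,\widehat P.
\]
Let $d(P)$ be the number of secants in $H$ through $P$. Their values
of $m-1$ add up to $p-1$. Summing over them, and counting the term
$Q=P$ just once, we find
\begin{equation}\label{eq:eigen}
 M\widehat P=\widehat P+\sum_{\text{secants}}
      \Bigl(\frac m2-1\Bigr)\widehat P
 =\frac{1-d(P)}2\,\widehat P.
\end{equation}

The two-dimensional subspace $E_\ell\subset E$ belonging to $\ell$
thus contains three pairwise non-proportional eigenvectors, so $M$
acts on it as a scalar $\nu$. If $M\ne\nu I$, then $M-\nu I$ has
kernel $E_\ell$ and a one-dimensional image, and every eigenvector
outside $E_\ell$ spans this image. That is impossible, because $T$ has
at least two points off $\ell$. So $M=\nu I$, and
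$3\nu=\operatorname{tr}M=0$ gives $M=0$.

By \eqref{eq:eigen}, $d(P)\equiv1\pmod p$. As $1\le d(P)\le p-1$, a
single line through $P$ contains all of $T$. But $T$ has at least
three points on $\ell$ and at least two off it, a contradiction.
\end{proof}

\paragraph{Scope of the argument.}
The proof applies to all primes, with $p=2,3$ already settled by
Lemma~\ref{lem:three}. Primality is used both in the identity
$\delta L=L^p$ and in the divisions by positive integers smaller than
$p$, such as $c$ and $m-1$.

\paragraph{Declaration on the use of AI.}
This manuscript was written by an AI model. It has not been refereed
or formally verified.

\end{document}
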